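\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rp}{\mathrel{R}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Minimax Weighted Expected Regret from Choices:\\
Representation Theorems With and Without Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern and Leung characterized \emph{minimax weighted expected regret} (MWER) under the assumption that an agent ranks all the acts in every menu. Since regret depends on the menu, such rankings cannot be observed directly, and they left open whether MWER can be characterized by choices alone. We give such a characterization, both for finite menus and for the convex menus faced by an agent who can randomize. For finite menus, choice versions of their axioms suffice. For convex menus, these axioms suffice if and only if there are at most two states. With more states, we obtain a characterization by excluding cycles of choices, and we prove that no collection of conditions on a bounded number of menus can do the same job. The weights are responsible for this: unweighted minimax expected regret needs no axiom about cycles. We also show that the representation is determined by choices among three acts, or between two if the agent can randomize.
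\end{abstract}

\section{Introduction}

Suppose that we watch an agent make decisions under uncertainty. Can we tell whether she is trying to keep her regret small? If she is, can we tell how seriously she takes each of her hypotheses about the world?

A small example shows what is involved. A farmer must plant either rice or millet before a season that will be wet or dry, with the payoffs in Table~\ref{tab:farm}. The \emph{regret} of a crop in a state is the amount by which it falls short of the best available crop for that state. One forecaster is sure that the season will be wet, and another is sure that it will be dry. The farmer gives the first forecast weight $1$ and the second weight $\alpha\in(0,1)$. She uses the rule of \emph{minimax weighted expected regret} (MWER), due to Halpern and Leung \cite{HL}: she multiplies her expected regret under each forecast by its weight, and makes the largest product as small as she can. If all weights are $1$, this rule is \emph{minimax expected regret} (MER).

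\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
&\multicolumn{2}{c|}{wet}&\multicolumn{2}{c|}{dry}\\ \hline
&Payoff&Regret&Payoff&Regret\\ \hline
\emph{rice}&6&0&0&6\\ \hline
\emph{millet}&0&6&6&0\\ \hline
\end{tabular}
\caption{The farmer's problem.}\label{tab:farm}
\end{table}

If the farmer cannot randomize, she plants rice, whatever $\alpha$ is. If she can, she plants rice with the probability $\lambda$ that minimizes $\max(6(1-\lambda),6\alpha\lambda)$, namely $1/(1+\alpha)$. Her choice now reveals the weight. But it no longer displays a comparison between rice and millet, since she picks neither of them.

The representation theorem of Halpern and Leung takes all such comparisons as given. It starts from a complete and transitive order on each menu. We cannot elicit this order by offering two acts at a time, since removing the other acts changes the regrets. What we can observe is a \emph{choice function}, which records the acts picked from each menu. Halpern and Leung raise this objection themselves in their conclusion, and suggest, without proof, that MWER has a characterization in terms of choice functions.

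We settle this question for finite menus and for convex menus. The answers differ.
\begin{itemize}
\item Seven axioms on choices, modeled on those of \cite{HL}, characterize MWER on finite menus. They also characterize it on convex menus if there are at most two states. An eighth axiom, which excludes cycles of choices, gives a characterization on convex menus for every finite state space (Theorem~\ref{thm:main}).
\item With three or more states, the eighth axiom cannot be dropped or limited to short cycles. For every $k$, there is a randomizing agent who satisfies the seven axioms, whose choices from any $k$ menus are exactly those of some MWER agent, and who has no MWER representation (Theorem~\ref{thm:local}).
\item Nothing of the kind happens without weights. The seven axioms and a betweenness condition on single menus characterize MER on convex menus (Theorem~\ref{thm:mer}).
\end{itemize}
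Theorem~\ref{thm:main} also identifies the representation from much less information than \cite{HL} use. Except for an agent who is certain of the state, it yields their representation of preference orders from weaker hypotheses (Corollary~\ref{cor:orders}).

The closest earlier work is that of Hayashi \cite{Hayashi} and Stoye \cite{Stoye11}, who characterize MER by choice functions. Hayashi also treats more general ways of aggregating regret, and Stoye shows how to pass from regret-based choices to a single preference order. Our first seven axioms are adapted from these papers and from \cite{HL}, as is the reduction to regret vectors. For finite menus, our theorem is close to what one would expect from combining their methods with the duality argument of \cite{HL} (see also Chateauneuf and Faro \cite{CF}). Our main contribution is the convex case. There the usual proof of transitivity, which offers the union of several menus, breaks down, because the agent may pick a mixture that lies in none of them. Stoye carries one of his regret models over to convex menus \cite{Stoye11}, and shows that the weak axiom of revealed preference is enough to obtain maxmin expected utility and several other menu-independent rules there \cite{Stoye15}. Theorem~\ref{thm:mer} is in the spirit of those results, and Theorem~\ref{thm:local} shows that MWER has no such result. Later work that uses choice functions for regret \cite{HLdyn,LP} is concerned with dynamic consistency. We know of no earlier characterization of MWER by choices.

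The difference between two and three dimensions is familiar from demand theory. The weak axiom excludes all cycles for two goods \cite{Rose}, but not for three \cite{Gale}, where the shortest cycle can be arbitrarily long \cite{Shafer,PW96}. Peters and Wakker \cite{PW91} find the same threshold for continuous, single-valued, Pareto optimal choice from convex sets. Our positive results must allow for ties, for states of probability zero, and for a much weaker continuity axiom. Our counterexample must be defined on all menus, respect the invariances of regret, and agree exactly with an MWER agent on any $k$ menus. There are also general criteria for extending revealed preferences to homothetic orders \cite{CC} and to convex orders \cite{QT}. We need both properties together with continuity, and we derive convexity from the convexity of choice sets alone.

Section~\ref{sec:def} gives the definitions, and Section~\ref{sec:ax} the axioms and representation theorems. Section~\ref{sec:local} contains the counterexample. Section~\ref{sec:cor} returns to preference orders and to updating, and Section~\ref{sec:conc} concludes. The representation theorems are proved in the appendices.

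\section{MWER as a Choice Function}\label{sec:def}

We work in the Anscombe--Aumann framework \cite{AA}. Fix a finite set $S$ of states and a set $Y$ of prizes. A \emph{lottery} is a finitely supported probability on $Y$, and an \emph{act} maps states to lotteries. Acts are mixed state by state, and we identify a lottery with the corresponding constant act. A utility function $U:Y\to\R$ assigns each lottery $l$ an expected utility $u(l)$.

We treat two settings at once. Let $F$ be a nonempty set of acts or vectors. In the \emph{finite setting}, $\gen{F}$ is $F$ itself. In the \emph{convex setting}, $\gen{F}$ is the convex hull of $F$. A \emph{menu} is a set $\gen{F}$, where $F$ is a finite set of acts, said to \emph{generate} it. We abbreviate $\gen{M\cup\{f\}}$ to $\gen{M,f}$, and so on. A \emph{choice function} $C$ assigns to each menu $M$ a nonempty set $C(M)\subseteq M$.

Inequalities between vectors are read coordinatewise. We write $e_s$ for the unit vector of state $s$, and $\one$ for the vector of ones. Given $U$, the \emph{regret vector} $r_M(f)\in\R^S_+$ of $f\in M$ is defined by
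\[
r_M(f)_s=m_M(s)-u(f(s)),\qquad\text{where } m_M(s)=\max_{g\in M}u(g(s)).
\]
A \emph{regret menu} is a set $K=\gen{F}$, with $F\subseteq\R^S_+$ finite, such that $\min_{x\in K}x_s=0$ for all $s$. Clearly $r_M(M)$ is a regret menu. Conversely, if $U$ is nonconstant, we can normalize it so that there are lotteries $l_+$ and $l_-$ with utilities $1$ and $-1$. For $x\in[-1,1]^S$, let
\begin{equation}\label{eq:fx}
f_x(s)=\tfrac{1-x_s}{2}\,l_++\tfrac{1+x_s}{2}\,l_-.
\end{equation}
The map $x\mapsto f_x$ is affine, and $f_x$ has utility vector $-x$. A regret menu $K\subseteq[0,1]^S$ is thus realized by the menu $\{f_x:x\in K\}$, and every regret menu is realized up to scale.

Following \cite{HL}, a \emph{weighted set of probabilities} $\cP^+$ is a set $\cP$ of probabilities on $S$ together with weights $\alpha_{\Pr}\in[0,1]$, which we normalize to have supremum $1$. Put
\[
\rho_{\cP^+}(x)=\sup_{\Pr\in\cP}\ \alpha_{\Pr}\sum_{s\in S}\Pr(s)x_s\qquad(x\in\R^S_+).
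\]
This is a \emph{regret functional}, by which we mean a monotone, positively homogeneous, subadditive function $\rho:\R^S_+\to\R_+$ with $\rho(\one)=1$. Every regret functional is convex, and is continuous since $|\rho(x)-\rho(y)|\le\|x-y\|_\infty$. The MWER choice function is
\[
C_{U,\cP^+}(M)=\argmin_{f\in M}\rho_{\cP^+}(r_M(f)).
\]

As in \cite{HL}, uniqueness is expressed through the set of sub-probability measures
\[
D(\cP^+)=\{\alpha\Pr:\Pr\in\cP,\ 0\le\alpha\le\alpha_{\Pr}\}\subseteq\R^S_+.
\]
This set is \emph{regular} if it is closed, convex, and downward-closed in $\R^S_+$.

\section{An Axiomatic Characterization of MWER Choice}\label{sec:ax}

Two notions are read off from $C$. For lotteries, write $l\succeq l'$ if $l\in C(\gen{l,l'})$. For menus, write $M\approx M'$ if, for every state $s$ and every act $f$ in either menu, the other menu contains an act $g$ with $g(s)\succeq f(s)$. Thus $M\approx M'$ says that the two menus are equally good for someone who knows the state. Unless stated otherwise, the axioms apply to all menus, all acts, and all $\lambda\in(0,1)$.

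\begin{axiom}[Nontriviality]\label{ax:nt}
$C(M)\ne M$ for some menu $M$.
\end{axiom}

\begin{axiom}[Monotonicity]\label{ax:mon}
If $g\in C(M)$, $f\in M$, and $f(s)\succeq g(s)$ for all $s$, then $f\in C(M)$.
\end{axiom}

\begin{axiom}[Mixture Continuity]\label{ax:cont}
If $f\in M\setminus C(M)$ and $h$ is an act, then for some $\lambda\in(0,1)$ the act $f'=\lambda f+(1-\lambda)h$ is not in $C(\gen{M,f'})$.
\end{axiom}

This is an Archimedean condition on a single rejected act. We do not assume that $C$ has a closed graph.

\begin{axiom}[Ambiguity Aversion]\label{ax:aa}
If $f,g\in C(M)$ and $\lambda f+(1-\lambda)g\in M$, then $\lambda f+(1-\lambda)g\in C(M)$.
\end{axiom}

\begin{axiom}[Independence]\label{ax:ind}
$C(\lambda M+(1-\lambda)h)=\lambda C(M)+(1-\lambda)h$.
\end{axiom}

An agent who cares about regret may change her choice when an unchosen act is removed. The next two axioms describe cases where she does not.

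\begin{axiom}[Menu Independence for Constant Acts]\label{ax:const}
If $M\subseteq M'$ consist of constant acts and $C(M')$ meets $M$, then $C(M)=C(M')\cap M$.
\end{axiom}

\begin{axiom}[Independence of Never Strictly Optimal Alternatives, INA]\label{ax:ina}
If $M\subseteq M'$, $M\approx M'$, and $C(M')$ meets $M$, then $C(M)=C(M')\cap M$.
\end{axiom}

So far nothing corresponds directly to transitivity. That role is played by Richter's congruence axiom \cite{Richter}, restricted to menus that are equally good in every state.

\begin{axiom}[Cycle Consistency]\label{ax:cyc}
Suppose that $M_1\approx\dots\approx M_k$, and that $f_i\in C(M_i)$ and $f_{i+1}\in M_i$ for $i=1,\dots,k$, where $f_{k+1}=f_1$. Then $f_{i+1}\in C(M_i)$ for all $i$.
\end{axiom}

\begin{theorem}\label{thm:main}
The following hold in both the finite and the convex setting.
\begin{enumerate}
\item[(a)] If $U$ is nonconstant, then $C_{U,\cP^+}$ satisfies Axioms~\ref{ax:nt}--\ref{ax:cyc}. Conversely, every choice function that satisfies Axioms~\ref{ax:nt}--\ref{ax:cyc} equals $C_{U,\cP^+}$ for some nonconstant $U$ and some $\cP^+$ with $D(\cP^+)$ regular.
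\item[(b)] Axiom~\ref{ax:cyc} can be omitted if menus are finite or if $|S|\le2$.
\item[(c)] The function $U$, up to positive affine transformations, and the regular set $D(\cP^+)$ are determined by the choices from menus generated by at most three acts. In the convex setting, two acts suffice.
\end{enumerate}
\end{theorem}

Two acts do not suffice in the finite setting. With two states, the functionals $\max(x_1,x_2)$ and $(x_1+x_2)/2$ make the same choice from every pair.

The proof is in Appendix~\ref{app:main}, and runs as follows. We first reduce $C$ to a choice function on regret menus. We then show that the only possible obstacle to a representation is a \emph{spiral}: a chain of choices revealing a regret vector that matters to the agent to be as good as a smaller multiple of itself. If there are no spirals, chains of choices define a homogeneous functional that the agent minimizes. Most of the work lies in proving that this functional is convex and finite, and that it ignores the states that the agent considers impossible. Cycle Consistency excludes spirals directly. With two states, we exclude them by integrating the agent's revealed trade-offs.

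To see what the weights add, it helps to compare MWER with MER. A menu $M$ has \emph{state-independent outcome distributions} if $\{f(s):f\in M\}$ does not depend on $s$. The following is a form of Stoye's betweenness axiom \cite{Stoye11}. It says that, in such a menu, there is no gain from hedging with a constant act.

\begin{axiom}[Constant Betweenness]\label{ax:bet}
Suppose that $M$ has state-independent outcome distributions, $f,h\in M$, and $h$ is constant. If $\lambda f+(1-\lambda)h\in C(M)$, then $f\in C(M)$ or $h\in C(M)$.
\end{axiom}

\begin{theorem}\label{thm:mer}
In the convex setting, $C$ satisfies Axioms~\ref{ax:nt}--\ref{ax:ina} and~\ref{ax:bet} if and only if $C=C_{U,\cP^+}$ for some nonconstant $U$ and some $\cP^+$ all of whose weights are $1$.
\end{theorem}

The proof is in Appendix~\ref{app:mer}. Table~\ref{tab:sum} collects the characterizations.

\begin{table}[h]
\centering
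\begin{tabular}{|l|c|c|c|}\hline
&finite menus&convex, $|S|\le2$&convex, $|S|\ge3$\\ \hline
MER&see \cite{Hayashi,Stoye11}&Axioms 1--7, 9&Axioms 1--7, 9\\ \hline
MWER&Axioms 1--7&Axioms 1--7&Axioms 1--8\\ \hline
\end{tabular}
\caption{Axioms on choices that characterize the two rules.}\label{tab:sum}
\end{table}

\section{The Need for Long Cycles}\label{sec:local}

Cycle Consistency is the only axiom that relates arbitrarily many menus. In view of Theorem~\ref{thm:mer}, one might hope to replace it by something simpler. The next theorem rules this out.

\begin{theorem}\label{thm:local}
Suppose that menus are convex, $|S|\ge3$, and $U$ is nonconstant. For every $k\ge1$ there is a choice function $C$ satisfying Axioms~\ref{ax:nt}--\ref{ax:ina} such that
\begin{enumerate}
\item[(a)] for all menus $M_1,\dots,M_k$, there is a finite $\cP^+$ such that $C$ and $C_{U,\cP^+}$ agree on $M_1,\dots,M_k$ and on all menus of constant acts;
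\item[(b)] $C$ has no MWER representation.
\end{enumerate}
\end{theorem}

Consider any condition that holds for all MWER choice functions, and whose violations can always be detected from the choices on $k$ menus together with the choices among constant acts. Axiom~\ref{ax:cyc} for cycles of length at most $k$ is an example. By (a), $C$ satisfies every such condition. By (b), not even all of them together can replace Axiom~\ref{ax:cyc}.

The agent in the proof forms a belief from her own regret vector, and picks an act that is a best response to the belief that it induces. The map from regrets to beliefs is linear and slightly asymmetric. Similar maps separate the orders of cyclic monotonicity \cite{Asplund}. The multipliers in part (a) come from Varian's construction for homothetic demand \cite{Varian}.

\begin{proof}
Call two of the states $1$ and $2$. Let $\delta=1/(3k)$, and define
\[
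Gx=x+(\one\cdot x)\one+\delta x_2e_1 .
\]
Then $Gx\cdot x>0$ for all $x\ne0$, and $Gx$ is strictly positive if $x\ge0$ and $x\ne0$. Say that $x\in K$ \emph{solves} the regret menu $K$ if
\begin{equation}\label{eq:vi}
Gx\cdot(y-x)\ge0\quad\text{for all }y\in K.
\end{equation}
A solution exists, by Brouwer's theorem applied to the map that takes $x$ to the point of $K$ nearest to $x-Gx$. It is unique, since two solutions $x,y$ satisfy $G(x-y)\cdot(x-y)\le0$. Let $C(M)$ consist of the acts whose regret vector solves $r_M(M)$.

If $0\in K$, then $0$ is the solution. So $C$ maximizes $u$ on menus of constant acts, which gives Axioms~\ref{ax:nt} and~\ref{ax:const} and shows that $u$ represents $\succeq$. If $x$ solves $K$ and $x\ge y\in K$, then $y=x$, because either $x=0$ or $Gx$ is strictly positive. This gives Axiom~\ref{ax:mon}. If $f$ is rejected, some $g\in M$ violates (\ref{eq:vi}) strictly. As $\lambda\to1$, the regret vectors of $f'=\lambda f+(1-\lambda)h$ and $g$ in $\gen{M,f'}$ tend to $r_M(f)$ and $r_M(g)$, which gives Axiom~\ref{ax:cont}. Axiom~\ref{ax:aa} holds since $r_M$ is affine, and Axiom~\ref{ax:ind} since (\ref{eq:vi}) is invariant under scaling. Axiom~\ref{ax:ina} holds since the solution of $K$ solves every smaller regret menu that contains it.

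For (a), let $\Sigma=\{x\ge0:Gx\cdot x=1\}$. We claim that if $x^1,\dots,x^m\in\Sigma$ are distinct, $2\le m\le k$, and $x^{m+1}=x^1$, then
\begin{equation}\label{eq:prod}
\prod_{i=1}^m Gx^i\cdot x^{i+1}<1 .
\end{equation}
Put $d^i=x^{i+1}-x^i$ and $Q(x)=\|x\|^2+(\one\cdot x)^2$, using the Euclidean norm. Then
\[
Gx^i\cdot x^{i+1}-1=Gx^i\cdot d^i
=\tfrac12\bigl(Q(x^{i+1})-Q(x^i)-Q(d^i)\bigr)+\delta x^i_2d^i_1 .
\]
Sum over $i$. Since $\sum_id^i=0$ and $\|x^i-x^1\|\le\sum_j\|d^j\|$, we get
\begin{align*}
\sum_i(Gx^i\cdot x^{i+1}-1)
&\le-\tfrac12\sum_i\|d^i\|^2+\delta\sum_i(x^i_2-x^1_2)d^i_1\\
&\le-\tfrac12\sum_i\|d^i\|^2+\delta\Bigl(\sum_i\|d^i\|\Bigr)^2
\le(\delta k-\tfrac12)\sum_i\|d^i\|^2<0 .
\end{align*}
The factors in (\ref{eq:prod}) are positive, so the claim follows from the inequality of arithmetic and geometric means.

Now rescale the nonzero solutions for $M_1,\dots,M_k$ to lie in $\Sigma$, and let $x^1,\dots,x^n$ be the distinct vectors that result. (If there are none, take any one point of $\Sigma$.) Put $a_{ij}=Gx^i\cdot x^j$. By (\ref{eq:prod}), there is a $\beta>1$ such that the product of the numbers $\beta a_{ij}$ around any cycle of two or more distinct indices is at most $1$. Let $\mu_j$ be the largest product of these numbers along a path of distinct indices that ends at $j$, where the trivial path has product $1$. Deleting a cycle from a walk does not decrease its product, so $\beta\mu_ia_{ij}\le\mu_j$, and hence $\mu_ia_{ij}<\mu_j$, for $i\ne j$. Define
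\[
\sigma(y)=\max_i\Bigl[\mu_i\,Gx^i\cdot y+\eta\,\bigl\|y-(Gx^i\cdot y)x^i\bigr\|_\infty\Bigr].
\]
For small $\eta>0$, we have $\sigma(x^j)=\mu_j$ for all $j$, and $\sigma$ is the maximum of finitely many linear functions with strictly positive coefficients. So $\sigma/\sigma(\one)=\rho_{\cP^+}$ for a finite $\cP^+$.

Suppose that $tx^j$ solves $K$, with $t>0$. Every $y\in K$ has $Gx^j\cdot y\ge t$, so $\sigma(y)\ge t\mu_j=\sigma(tx^j)$. Equality forces $Gx^j\cdot y=t$ and then $y=tx^j$. Thus the solution is the unique minimizer of $\sigma$ on $K$. The same is clearly true if the solution is $0$. This proves (a).

For (b), suppose that $C$ has an MWER representation, with regret functional $\rho$. The choices among constant acts show that we may take its utility function to be $U$. Each strictly positive $x\in\Sigma$ solves the regret menu $\{y\ge0:Gx\cdot y=1\}$. By homogeneity, $\rho(y)\ge\rho(x)\,Gx\cdot y$ for all $y\ge0$. Also $\rho(x)\ge\min_sx_s>0$. So every cyclic sequence of strictly positive points of $\Sigma$, of any length, satisfies
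\[
\sum_i\log\bigl(1+Gx^i\cdot(x^{i+1}-x^i)\bigr)\le0 .
\]
Taking finer and finer partitions gives $\oint Gx\cdot dx\le0$ for every smooth closed curve of such points.

Let $(x_1,x_2)$ travel clockwise around a small circle in the open positive quadrant, close to the origin. Give the other coordinates the common positive value that puts $x$ in $\Sigma$. This is possible because $|S|\ge3$, and the value varies smoothly by the implicit function theorem. Since $Gx\cdot dx=\frac12dQ+\delta x_2\,dx_1$, the integral along this curve is $\delta$ times the area enclosed by the circle. This is positive, a contradiction.
\end{proof}

\section{Preference Orders and Likelihood Updating}\label{sec:cor}

We now connect Theorem~\ref{thm:main} with the two representation theorems of \cite{HL}. The first concerns a family of complete and transitive orders $\succeq_M$, one on each set $M$ of acts. Here $M$ may be infinite, but we require it to contain a best outcome in every state.\footnote{Some such requirement is needed. The arXiv version of \cite{HL} admits all menus that are bounded above. However, the set of states at which $\sup_{f\in M}u(f(s))$ is not attained is unchanged by mixing $M$ with an act, and by adding mixtures or never strictly optimal acts. So their axioms permit an agent to use one $\cP^+$ when this set is empty and another when it is not.} Two of their axioms relate the orders on different menus:
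\begin{enumerate}
\item[(i)] $f\succeq_Mg$ iff $\lambda f+(1-\lambda)h\succeq_{\lambda M+(1-\lambda)h}\lambda g+(1-\lambda)h$;
\item[(ii)] if $M\subseteq M'$ and $M\approx M'$, then $\succeq_M$ and $\succeq_{M'}$ agree on $M$.
\end{enumerate}
Given these two, the remaining axioms need be imposed only on the top elements of finite menus.

\begin{corollary}\label{cor:orders}
Suppose that the orders $\succeq_M$ satisfy (i) and (ii), and that the function selecting the maximal acts of each finite menu satisfies Axioms~\ref{ax:nt}--\ref{ax:ina}. Let $(U,\cP^+)$ represent this function. Unless all measures of positive weight are concentrated on one and the same state, we have, for all $M$ and all $f,g\in M$,
\[
f\succeq_Mg\quad\text{iff}\quad\rho_{\cP^+}(r_M(f))\le\rho_{\cP^+}(r_M(g)).
\]
\end{corollary}

\begin{proof}
Write $\rho=\rho_{\cP^+}$. There are distinct states $s,s'$ with $\rho(e_s),\rho(e_{s'})>0$. By (i), we may mix $M$ with a suitable act, putting small weight on $M$. So we may assume that $m_M=0$ and that $\rho(r_M(f))$ and $\rho(r_M(g))$ are less than both $\rho(e_s)$ and $\rho(e_{s'})$. Let $M'=\{f,g,f_{e_s},f_{e_{s'}}\}$. Then $M\approx M\cup M'\approx M'$, so by (ii), $f\succeq_Mg$ iff $f\succeq_{M'}g$. The maximal acts of $M'$ are among $f$ and $g$. Hence $f\succeq_{M'}g$ iff $f$ is maximal, which is the case iff $\rho(r_M(f))\le\rho(r_M(g))$.
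\end{proof}

The axioms of \cite{HL} imply Axioms~\ref{ax:nt}--\ref{ax:ina} for maximal acts. Only Axiom~\ref{ax:cont} is not immediate. As in \cite[Lemma 4]{HL}, their axioms yield a single monotone order on regret vectors that satisfies the Archimedean axiom and has $t\one\succ t'\one$ for $t<t'$. Suppose that $g\succ_Mf$, and let $y\succ x$ be the corresponding regret vectors. For large $b$, we have $y\succ x\succ b\one$, so some proper mixture $y'$ of $y$ and $b\one$ satisfies $y'\succ x$. Then $0\succ y'\succ x$, so $y'\succ\theta x$ for some $\theta<1$. Now add $f'=\lambda f+(1-\lambda)h$ to $M$. For $\lambda$ near $1$, the regret vector of $g$ is at most $y'$ and that of $f'$ is at least $\theta x$. So $f'$ is not maximal.

The second theorem of \cite{HL} concerns \emph{likelihood updating}. Let $E\subseteq S$ have indicator vector $\one_E$, with $\rho_{\cP^+}(\one_E)>0$. To form $\cP^+\mid E$, condition each measure with $\Pr(E)>0$ on $E$ and give it weight $\alpha_{\Pr}\Pr(E)/\rho_{\cP^+}(\one_E)$, taking the supremum if several measures have the same conditional. Their argument transfers to choices. Let $fEh$ be the act equal to $f$ on $E$ and to $h$ elsewhere, and let $MEh=\{fEh:f\in M\}$. Call $E$ \emph{null} if $C(MEh)=MEh$ for all $M$ and $h$.

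\begin{corollary}\label{cor:dyn}
In either setting, let $C=C_{U,\cP^+}$ with $U$ nonconstant, and let $E$ be non-null. A choice function $C_E$ equals $C_{U,\cP^+\mid E}$ if and only if, for all $M$ and all $f,h\in M$, we have $f\in C_E(M)$ exactly when $fEh\in C(MEh)$.
\end{corollary}

\begin{proof}
The vector $r_{MEh}(fEh)$ agrees with $r_M(f)$ on $E$ and vanishes elsewhere. So $E$ is null iff $\rho_{\cP^+}(\one_E)=0$. If $E$ is non-null, then
\[
\rho_{\cP^+}(r_{MEh}(fEh))=\rho_{\cP^+}(\one_E)\,\rho_{\cP^+\mid E}(r_M(f)),
\]
and therefore $fEh\in C(MEh)$ iff $f\in C_{U,\cP^+\mid E}(M)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

MWER can be characterized, and its weights recovered, from choices alone. Randomization makes recovery easier, since two acts are then enough. It makes testing harder: with three or more states, there is no bound on the number of menus needed to expose an agent who satisfies the first seven axioms but does not use MWER.

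The agent of Theorem~\ref{thm:local} is close to an MWER agent when $k$ is large, since $G$ is then nearly symmetric. We do not know whether this is true in general, that is, whether Axioms~\ref{ax:nt}--\ref{ax:ina} and the absence of short cycles give an approximate representation.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We begin with soundness. Since $\rho(t\one)=t$, the function $C_{U,\cP^+}$ maximizes $u$ on menus of constant acts. This gives Axioms~\ref{ax:nt} and~\ref{ax:const}, and shows that $M\approx M'$ iff $m_M=m_{M'}$. On menus with a given $m_M$, the agent minimizes one fixed function, which gives Axioms~\ref{ax:ina} and~\ref{ax:cyc}. Axioms~\ref{ax:mon}, \ref{ax:cont}, \ref{ax:aa}, and~\ref{ax:ind} follow from the monotonicity, continuity, convexity, and homogeneity of $\rho$, respectively.

For the converse, assume from now on that $C$ satisfies Axioms~\ref{ax:nt}--\ref{ax:ina}. The arguments cover both settings unless we say otherwise.

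\subsection{Reducing to regret vectors}

We use the expected utility theorem in the following form \cite{Kreps}. A complete and transitive order on lotteries has an expected utility representation, unique up to positive affine transformations, if it satisfies independence and the Archimedean axiom. The latter says that if $l\succ l'\succ h$, then some proper mixture of $l$ and $h$ is strictly better than $l'$ and some is strictly worse. For results like the next lemma in the convex setting, see \cite{Stoye15}.

\begin{lemma}\label{lem:u}
There is a nonconstant $U$ such that $l\succeq l'$ iff $u(l)\ge u(l')$.
\end{lemma}

\begin{proof}
We first show that $C(\gen F)$ meets $F$, for every finite set $F$ of lotteries. Only the convex setting needs an argument. Identify a segment of lotteries with $[0,1]$, and let $A$ be its set of chosen points. Each proper subsegment $[a,b]$ is a mixture of $[0,1]$ with one of its points, so by Independence its chosen set is $a+(b-a)A$. If $A$ contains an interior point, then by Axiom~\ref{ax:const} that point is chosen from every subsegment containing it. Its relative position in such a subsegment can be any number in $[0,1]$, so $A=[0,1]$. Now a chosen point of $\gen F$ that is not in $F$ is interior to a segment in $\gen F$ with an endpoint in $F$. By Axiom~\ref{ax:const}, that endpoint is chosen from $\gen F$ too.

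It follows that $\succeq$ is complete. Suppose that $l_1\succeq l_2\succeq l_3$, and let $M=\gen{l_1,l_2,l_3}$. Some $l_i$ is in $C(M)$, and by Axiom~\ref{ax:const}, $l_{i+1}\in C(M)$ implies $l_i\in C(M)$. So $l_1\in C(M)$, and hence $l_1\succeq l_3$. Independence for $\succeq$ follows from Axiom~\ref{ax:ind}.

Let $l\succ l'$, and let $h$ be any lottery. By Axiom~\ref{ax:cont}, some proper mixture $l''=\lambda l'+(1-\lambda)h$ is rejected from $\gen{l,l',l''}$. So is $l'$, by Axiom~\ref{ax:const}. Thus $l$ is chosen, and $l\succ l''$. This gives one half of the Archimedean axiom. For the other, apply the same fact to $\frac12l+\frac12h\succ\frac12l'+\frac12h$, with $l'$ as the third lottery. For some $\lambda\in(0,1)$ we get
\[
\tfrac12l+\tfrac12h\succ(1-\tfrac\lambda2)l'+\tfrac\lambda2h .
\]
Cancelling $\frac\lambda2h$ by independence gives $\frac{1}{2-\lambda}l+\frac{1-\lambda}{2-\lambda}h\succ l'$.

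So $U$ exists. If it were constant, Monotonicity would give $C(M)=M$ for all $M$.
\end{proof}

Normalize $U$ so that the acts $f_x$ of (\ref{eq:fx}) exist.

\begin{lemma}\label{lem:c}
There is a choice function $c$ on regret menus such that $f\in C(M)$ iff $r_M(f)\in c(r_M(M))$, for all $f\in M$. For all regret menus $K$ and $L$, it satisfies:
\begin{enumerate}
\item[(H)] $c(tK)=t\,c(K)$ for $t>0$.
\item[(M)] If $x\in c(K)$, $y\in K$, and $y\le x$, then $y\in c(K)$.
\item[(A)] A mixture of two points of $c(K)$ that lies in $K$ lies in $c(K)$.
\item[(I)] If $K\subseteq L$ and $c(L)$ meets $K$, then $c(K)=c(L)\cap K$.
\item[(C1)] If $x\in K\setminus c(K)$, then $tx\notin c(\gen{K,tx})$ for some $t\in(0,1)$.
\item[(C2)] If $x\in K\setminus c(K)$, $d\ge0$, and $d\cdot x=0$, then $x\notin c(\gen{K+\epsilon d,x})$ for some $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Monotonicity, whether an act of $M$ is chosen from $M$ depends only on its utility vector. Suppose that $M$ and $M'$ have the same set of utility vectors. Then so does $N=\gen{M\cup M'}$, and hence $C(N)$ meets both $M$ and $M'$. By INA, the sets $C(M)$, $C(N)$, and $C(M')$ have the same utility vectors.

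Next suppose that $r_{M'}(M')=t\,r_M(M)$ with $t>0$. For small $\lambda$, there is an act $h$ with utility vector $-\lambda m_M/(1-\lambda)$. The act $\lambda f+(1-\lambda)h$ then has utility vector $-\lambda r_M(f)$. Treat $M'$ in the same way, with $\lambda/t$ in place of $\lambda$. The two mixed menus have the same utility vectors, so Independence gives $r_{M'}(C(M'))=t\,r_M(C(M))$. We can therefore define $c(K)=t^{-1}r_M(C(M))$, using any $M$ and $t>0$ with $r_M(M)=tK$. This gives the first assertion and (H).

For the other properties, rescale so that all the vectors involved lie in $[0,1]^S$, and realize $K$ as $\{f_y:y\in K\}$. Then (M), (A), and (I) follow from Axioms~\ref{ax:mon}, \ref{ax:aa}, and~\ref{ax:ina}, and (C1) is Axiom~\ref{ax:cont} with $h=f_0$. For (C2), use Axiom~\ref{ax:cont} with $h=f_{x-d}$. The added act is $f_{x-\epsilon d}$, where $\epsilon=1-\lambda$. Since $x$ vanishes wherever $d$ is positive, the vector of best utilities rises from $0$ to $\epsilon d$. So the added act has regret vector $x$, and $f_y$ has regret vector $y+\epsilon d$.
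\end{proof}

\subsection{Revealed preference without transitivity}

Write $x\rp y$ if $x\in c(K)$ and $y\in K$ for some regret menu $K$. By (H), this relation is invariant under scaling. Let $Z=\{x:x\rp0\}$. These are the regret vectors that do not matter to the agent.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(a)] If $y'\ge y\in K$, then $c(K)=c(\gen{K,y'})\cap K$. Hence $x\rp y\le y'$ implies $x\rp y'$.
\item[(b)] If $x\in c(K)$, $y\in K$, and $y\le y'\rp x$, then $y\in c(K)$.
\item[(c)] There is a nonempty $T\subseteq S$ such that $Z=\{x\ge0:x_s=0\text{ for all }s\in T\}$. If $K$ meets $Z$, then $c(K)=K\cap Z$.
\item[(d)] If $x\rp y\rp\theta x$ with $\theta\in(0,1)$, then $x\in Z$. In particular, $x\rp\theta x$ implies $x\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), every point of $\gen{K,y'}$ is at least as large as some point of $K$. By (M), $c(\gen{K,y'})$ meets $K$, so (I) applies.

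For (b), first let $y'=y$, and take $K'$ with $y\in c(K')$ and $x\in K'$. For large $b$, each vector $b(\one-e_s)$ is at least as large as some point of $K$ and some point of $K'$. By (a), we may add all these vectors to both menus. Together with $x$ and $y$, they generate a regret menu $L\subseteq K\cap K'$. By (I), $c(K)\cap L=c(L)=c(K')\cap L$, and this set contains $y$. In general, this argument shows that $y'\in c(\gen{K,y'})$, and then (M) and (a) give $y\in c(K)$.

For (c), suppose first that $0\in K$. Then $0\in c(K)$ by (M), and $c(K)=K\cap Z$ by (b) and the definition of $Z$. Applying (H), (M), and (A) to menus containing $0$, we see that $Z$ is a downward-closed convex cone. Such a cone is generated by the unit vectors in it, so $Z$ has the stated form. If $K$ meets $Z$, apply (I) to $K\subseteq\gen{K,0}$. Nontriviality gives $T\ne\emptyset$.

For (d), take a menu containing $\theta x$ from which $y$ is chosen, and add $x$ to it. By (a), $y$ is still chosen, so by (b), $x$ is chosen. Thus $x\rp\theta x$. Next, $x\rp w$ implies $x\rp\theta w$. Indeed, $\theta x$ is chosen from a menu containing $\theta w$, and if we add $x$ to that menu, then $x$ is chosen by (a) and (b).

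Suppose that $x_s>0$ for some $s\in T$. Rescale so that $x\ge e_s$, and put $d=\one-e_s$. A menu from which $x$ is chosen contains some $w$ with $w_s=0$. Since $x\rp\theta^nw$ for all $n$, (a) gives $x\rp\eta d$ for all $\eta>0$. By (c), $e_s$ is rejected from $\gen{0,e_s}$. So by (C2), there is an $\epsilon>0$ such that
\begin{equation}\label{eq:L}
e_s\notin c(L),\qquad\text{where }L=\gen{\epsilon d,\ e_s+\epsilon d,\ e_s}.
\end{equation}
Let $w'\in c(L)$. Since $w'\ne e_s$, we have $w'\ge\eta d$ for some $\eta>0$. Hence $e_s\le x\rp w'$, and (b) gives $e_s\in c(L)$, a contradiction. The last assertion is the case $y=x$.
\end{proof}

If $T=\{s\}$, then every regret menu meets $Z$, so $c$ minimizes the regret functional $x\mapsto x_s$. In the next two subsections we may therefore assume that $|T|\ge2$.

A \emph{spiral} is a chain $x^0\rp x^1\rp\cdots\rp x^k=\theta x^0$, where $k\ge1$, $\theta\in(0,1)$, and $x^0\notin Z$. Lemma~\ref{lem:R}(d) excludes spirals with $k\le2$.

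\begin{lemma}\label{lem:cyc}
If Axiom~\ref{ax:cyc} holds, there are no spirals. In the finite setting, Axiom~\ref{ax:cyc} does hold.
\end{lemma}

\begin{proof}
Given a spiral, take menus $K_i$ with $x^i\in c(K_i)$ and $x^{i+1}\in K_i$, for $i<k$. Let $K_k=\gen{\theta K_0,x^0}$. By (H) and Lemma~\ref{lem:R}(a), $x^k\in c(K_k)$. After a common rescaling, realize these regret menus by (\ref{eq:fx}). Axiom~\ref{ax:cyc} gives $x^0\in c(K_k)$. So $x^0\rp\theta x^0$, contrary to Lemma~\ref{lem:R}(d).

In the finite setting, let $M_i$ and $f_i$ be as in Axiom~\ref{ax:cyc}, and let $M$ be the union of the $M_i$. Then $C(M)$ meets some $M_i$. Whenever it meets $M_i$, INA gives $C(M_i)=C(M)\cap M_i$, so it contains $f_i$ and meets $M_{i-1}$. Going around the cycle shows that $f_{i+1}\in C(M)\cap M_i=C(M_i)$ for all $i$.
\end{proof}

\subsection{Constructing a regret functional}

\begin{lemma}\label{lem:key}
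If there are no spirals, then there is a regret functional $\rho$, vanishing exactly on $Z$, such that $c(K)=\argmin_K\rho$ for all $K$.
\end{lemma}

\begin{proof}
Since $|T|\ge2$, the set $\gen{e_s:s\in T}$ is a regret menu. Let $z$ be a point chosen from it, and note that $z\notin Z$. Define $\phi:\R^S_+\to[0,\infty]$ by
\[
\phi(x)=\inf\{t>0:\ x\le x^0\rp x^1\rp\cdots\rp x^k=tz\text{ for some chain with }k\ge1\}.
\]
This function is monotone and positively homogeneous. By Lemma~\ref{lem:R}(a), $x\rp y$ implies $\phi(x)\le\phi(y)$, so $c(K)\subseteq\argmin_K\phi$. If $x^j\to x$ and $\theta<1$, then $x^j\ge\theta x$ eventually, so $\phi$ is lower semicontinuous.

Since $z\rp z$, we have $\phi(z)\le1$ and $\phi(0)=0$, and hence $\phi=0$ on $Z$. If $\phi(z)<1$, there is a chain $z\le x^0\rp\cdots\rp tz\le tx^0$ with $t<1$, which gives a spiral by Lemma~\ref{lem:R}(a). So $\phi(z)=1$. For $s\in T$ we have $z\rp e_s$, and therefore
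\begin{equation}\label{eq:low}
\phi(x)\ge x_s\quad\text{for all }x\ge0\text{ and }s\in T .
\end{equation}
Thus $\phi$ is positive on the convex cone $X=\R^S_+\setminus Z$.

\medskip\noindent\emph{Step 1: If $0<\min_K\phi<\infty$, then $c(K)=\argmin_K\phi$.}
Let $x$ be a minimizer, and let $t\in(0,1)$. Every point of $\gen{K,tx}$ other than $tx$ has the form $t'y$ with $y\in K$ and $t'>t$. So $tx$ is the unique minimizer of $\phi$ on $\gen{K,tx}$, and must be chosen. Since $t$ was arbitrary, (C1) gives $x\in c(K)$.

\medskip\noindent\emph{Step 2: $\phi$ is subadditive, and hence convex, on $X$.}
The set $B=\{y\ge0:\phi(y)\le1\}$ is closed and downward-closed. By homogeneity, it suffices to show that $B$ contains every mixture $x$ of two points $x',x''\in B\cap X$. Let $\Gamma$ be the closed convex cone generated by $x'$, $x''$, and the $e_s$ with $s\in T$. No generator is in $Z$, so on $\Gamma$ the sum $\sum_{s\in S}y_s$ is at most a constant times $\sum_{s\in T}y_s$. By (\ref{eq:low}), $B\cap\Gamma$ is compact.

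Let $p$ be a strictly positive vector. Let $h>0$ be the maximum of $p\cdot y$ on $B\cap\Gamma$, and let $F_p$ be the set of maximizers. We claim that $F_p$ is convex. On $H=\{y\in\Gamma:p\cdot y=h\}$ we have $\phi\ge1$, since otherwise a point of $H$ could be scaled up within $B\cap\Gamma$. Let $w$ be a mixture of $y,y'\in F_p$. The points $y$, $y'$, $w$, and $(h/p_s)e_s$ for $s\in T$ generate a regret menu contained in $H$. By Step 1, $y$ and $y'$ are chosen from it. By (A), so is $w$. Hence $\phi(w)=1$ and $w\in F_p$, proving the claim.

Let $W$ be the convex hull of $B\cap\Gamma$. By the claim, a point of $W$ that maximizes a linear function with strictly positive coefficients lies in $B$. We approximate $x$ from above by such points, in the manner of Arrow, Barankin, and Blackwell \cite{ABB}. Let $y^j$ minimize $\sum_s\exp(-j(y_s-x_s))$ over $y\in W$. By the first-order condition, $y^j$ maximizes $p\cdot y$ over $W$ for $p_s=\exp(-j(y^j_s-x_s))$. So $y^j\in B$. Since $x\in W$, the minimum is at most $|S|$, so $y^j_s\ge x_s-(\log|S|)/j$. A limit point of the $y^j$ is thus a point of $B$ that is at least $x$. Hence $x\in B$.

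\medskip\noindent\emph{Step 3: $\phi$ is finite.}
Take $s\in T$ with $z_s>0$. Then $\phi(e_s)\le1/z_s$. Put $d=\one-e_s$, and use (C2) to obtain a menu $L$ as in (\ref{eq:L}). A point $w\in c(L)$ satisfies $w\ge\eta d$ for some $\eta>0$, and $\phi(w)\le\phi(e_s)$. So $\phi(d)<\infty$. Both $e_s$ and $d$ lie in $X$, so $\phi(\one)<\infty$ by Step 2. Monotonicity does the rest.

\medskip\noindent\emph{Step 4: $\phi$ depends only on the coordinates in $T$.}
Assume that $T\ne S$, and let $n=\one_{S\setminus T}$. Fix distinct $s,s'\in T$, and put $g(a)=\phi(e_s+an)$ for $a\ge0$. This function is positive, nondecreasing, convex, and lower semicontinuous. We show that it is constant.

If not, it grows at least linearly, so there is a $\gamma>0$ with $g(a)\ge2\gamma a$ for all $a$. Then $g(a)-\gamma a\ge g(a)/2$ attains a minimum $\beta>0$, say at $a_0$. By homogeneity,
\[
\phi(te_s+an)\ge\beta t+\gamma a\qquad(t>0,\ a\ge0),
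\]
with equality at $x=e_s+a_0n$. Choose $b$ with $\beta b\ge\phi(x)$ and $\gamma b\ge\phi(x)$, and let $K=\gen{x,be_s,bn}$. This is a regret menu, and $\beta t+\gamma a\ge\phi(x)$ at every point $te_s+an$ of its convex hull.

Since $bn\in Z$ and $x\notin Z$, the point $x$ is rejected from $K$. By (C2), it is rejected from $L=\gen{K+\epsilon e_{s'},x}$ for some $\epsilon>0$. Now $L\subseteq X$. For $y\in L$, the midpoint of $x$ and $y$ is at least as large as a point $te_s+an$ of the convex hull of $K$ with $t>0$. So by Step 2,
\[
\tfrac12\phi(x)+\tfrac12\phi(y)\ge\phi(\tfrac12x+\tfrac12y)\ge\phi(x).
\]
Thus $x$ minimizes $\phi$ on $L$, and is chosen by Step 1. This contradiction shows that $g$ is constant.

For $x\in X$, let $x_T$ agree with $x$ on $T$ and vanish elsewhere. Given $\eta>0$, we have $x_T\le x\le x_T+\eta(e_s+an)$ for large $a$. By Step 2, $\phi(x_T)\le\phi(x)\le\phi(x_T)+\eta g(0)$. Hence $\phi(x)=\phi(x_T)$. This also holds on $Z$, where both sides vanish.

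\medskip
By Steps 2--4, $\phi$ is finite and subadditive on all of $\R^S_+$, so $\rho=\phi/\phi(\one)$ is a regret functional. The equality $c(K)=\argmin_K\rho$ follows from Lemma~\ref{lem:R}(c) if $K$ meets $Z$, and from Step 1 if it does not.
\end{proof}

\subsection{The case of two states}

\begin{lemma}\label{lem:two}
In the convex setting with $S=T=\{1,2\}$, there are no spirals.
\end{lemma}

\begin{proof}
Here $Z=\{0\}$. Put $v(a)=(a,1-a)$. For $\theta\in(0,1)$, let $K_\theta$ be the regret menu $\{y\ge0:v(\theta)\cdot y=1\}$. Say that $\theta$ \emph{supports} $x$ if a positive multiple of $x$ lies in $c(K_\theta)$. By (A), the set $J(\theta)=\{a\in[0,1]:\theta\text{ supports }v(a)\}$ is a nonempty interval. We need four facts.

\smallskip
(i) \emph{If $\theta$ supports $x$ and $y\rp x$, then $v(\theta)\cdot y\le v(\theta)\cdot x$.} Otherwise $v(\theta)\cdot ty=v(\theta)\cdot x$ for some $t\in(0,1)$. Then $y\rp x\rp ty$, contrary to Lemma~\ref{lem:R}(d).

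(ii) \emph{If $\theta>\theta'$, $a\in J(\theta)$, and $a'\in J(\theta')$, then $a\ge a'$.} Let $x\in c(K_\theta)$ and $y\in c(K_{\theta'})$ be multiples of $v(a)$ and $v(a')$, and write $p=v(\theta)$ and $q=v(\theta')$. Since $y\rp x/(q\cdot x)$, (i) gives $(p\cdot x)(q\cdot y)-(p\cdot y)(q\cdot x)\ge0$. The left side is $\det(p,q)\det(x,y)$, a positive multiple of $(\theta-\theta')(a-a')$.

(iii) \emph{If $\theta_j\to\theta\in(0,1)$, $a_j\in J(\theta_j)$, and $a_j\to a$, then $a\in J(\theta)$.} The corresponding points $x^j\in c(K_{\theta_j})$ converge to the multiple $x$ of $v(a)$ in $K_\theta$. Let $t\in(0,1)$ and $y\in c(\gen{K_\theta,tx})$. If $t'>t$, then $y\rp tx\le t'x^j$ for large $j$, so $v(\theta_j)\cdot y\le t'$ by (i). Hence $v(\theta)\cdot y\le t$, which forces $y=tx$. By (C1), $x\in c(K_\theta)$.

(iv) \emph{There are $\theta^+,\theta^-\in(0,1)$, $a^+\in J(\theta^+)$, and $a^-\in J(\theta^-)$ with $a^+<1$ and $a^->0$.} Apply (C2) to $\gen{0,e_1}$ with $d=e_2$. By Lemma~\ref{lem:R}(a), $e_1$ is rejected from $\gen{e_1,\epsilon e_2}$ for some $\epsilon>0$. This segment is a multiple of some $K_{\theta^+}$. The other half is symmetric.

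\smallskip
For $a\in(0,1)$, let $\tau(a)=\sup\{\theta:J(\theta)\text{ meets }[0,a]\}$, with $\sup\emptyset=0$. The function $\tau$ is nondecreasing. We claim that
\begin{equation}\label{eq:tau}
y\rp v(a)\quad\text{implies}\quad v(\tau(a))\cdot y\le v(\tau(a))\cdot v(a).
\end{equation}
If $0<\tau(a)<1$, then by (iii), the interval $J(\tau(a))$ meets both $[0,a]$ and $[a,1]$. So it contains $a$, and (i) applies.

If $\tau(a)=0$, take $\theta<\theta^+$ and $b\in J(\theta)$. Then $a<b\le a^+$. The vector $w=\frac{1-a}{1-b}v(b)$ satisfies $w\ge v(a)$, $w_2=1-a$, and $w_1\le1/(1-a^+)$. Since $y\rp w$, (i) gives $v(\theta)\cdot y\le v(\theta)\cdot w$. Letting $\theta\to0$ gives $y_2\le1-a$, as required.

If $\tau(a)=1$, there are $\theta$ arbitrarily near $1$ and $b\in J(\theta)$ with $a^-\le b\le a$. The same argument with $w=\frac abv(b)$ gives $y_1\le a$. This proves (\ref{eq:tau}).

The quantity $v(\tau(a))\cdot v(a)$ is bounded away from $0$. Indeed, it is at least $\min(a,1-a)$, while $\tau(a)\ge\theta^+$ for $a\ge a^+$, and $\tau(a)\le\theta^-$ for $a<a^-$. So we can define, for $r>0$ and $a\in[0,1]$,
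\[
\psi(r\,v(a))=\log r+\int_0^a\frac{2\tau(b)-1}{v(\tau(b))\cdot v(b)}\,db .
\]

We show that $y\rp x$ implies $\psi(y)\le\psi(x)$, for nonzero $x$ and $y$. If they are proportional, this follows from Lemma~\ref{lem:R}(d). Otherwise write $m(t)=x+t(y-x)=r(t)v(a(t))$ for $t\in[0,1]$. The function $a(t)$ is smooth with nonvanishing derivative, and lies in $(0,1)$ for $0<t<1$. So $\psi(m(t))$ is Lipschitz. For almost all $t$, with $p=v(\tau(a(t)))$, its derivative is
\[
\frac{r'}{r}+\frac{(2\tau(a)-1)\,a'}{p\cdot v(a)}
=\frac{p\cdot m'}{p\cdot m}
=\frac{p\cdot(y-m)}{(1-t)\,p\cdot m}.
\]
Since menus are convex, $y\rp m(t)$. So the derivative is at most $0$ by (\ref{eq:tau}), and $\psi(y)\le\psi(x)$.

All terms of a spiral are nonzero, since $x^0\ne0$ and $Z=\{0\}$. A spiral would therefore give $\psi(x^0)\le\psi(\theta x^0)=\psi(x^0)+\log\theta$, which is impossible.
\end{proof}

\subsection{Recovering the weights}

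By Lemmas~\ref{lem:cyc}, \ref{lem:key}, and~\ref{lem:two}, and the remark about $|T|=1$, we have $c(K)=\argmin_K\rho$ for a regret functional $\rho$ whenever Axiom~\ref{ax:cyc} holds, or menus are finite, or $|S|\le2$. The next lemma, which is the duality underlying \cite{HL}, completes the proof of parts (a) and (b).

\begin{lemma}\label{lem:dual}
Every regret functional $\rho$ equals $\rho_{\cP^+}$ for some $\cP^+$ with $D(\cP^+)$ regular. This regular set is determined by $\rho$.
\end{lemma}

\begin{proof}
Let $x^+$ denote the positive part of $x$. The function $x\mapsto\rho(x^+)$ is finite and sublinear on $\R^S$. So there is a unique compact convex set $D$ with $\rho(x^+)=\max_{p\in D}p\cdot x$ for all $x$ \cite[Section 13]{Rock}. Taking $x=-e_s$ shows that $D\subseteq\R^S_+$, and hence
\[
D=\{p\ge0:p\cdot x\le\rho(x)\text{ for all }x\ge0\}.
\]
This set is regular. Since $\rho(\one)=1$, it consists of sub-probability measures and contains a probability. Give each probability $\Pr$ the weight $\max\{\alpha:\alpha\Pr\in D\}$. Then $D(\cP^+)=D$ and $\rho_{\cP^+}=\rho$.

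If $D'$ is regular and $\max_{p\in D'}p\cdot x=\rho(x)$ for $x\ge0$, then downward closure gives $\max_{p\in D'}p\cdot x=\rho(x^+)$ for all $x$. So $D'=D$.
\end{proof}

\subsection{Uniqueness from small menus}

It remains to prove part (c). Menus generated by two constant acts determine $U$ up to a positive affine transformation. Such a transformation only rescales regrets, so we may fix $U$. By Lemma~\ref{lem:dual}, it suffices to determine $\rho$.

The menus $\gen{0,e_s}$ determine $T=\{s:\rho(e_s)>0\}$. If $T=\{s\}$, then $\rho(x)=x_s$. Otherwise fix $s\in T$. We show that $\rho(x)/\rho(e_s)$ is determined for every strictly positive $x$. Taking $x=\one$ then determines $\rho(e_s)$, and continuity determines $\rho$ everywhere. Put $w=x-x_se_s$, so that $\rho(w)>0$.

In the finite setting, fix $a>0$. For all large $b$, the point $x$ is chosen from the regret menu $\{x,ae_s,bw\}$ iff $\rho(x)\le a\rho(e_s)$. This determines the ratio.

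In the convex setting, consider the compact, convex, downward-closed set
\[
B=\{(a,b)\in\R^2_+:\rho(ae_s+bw)\le1\}.
\]
For $p\in(0,\infty)^2$, let $h(p)=\max_{y\in B}p\cdot y$. In the coordinates $(a,b)$, the points chosen from the regret menu $\gen{e_s/p_1,w/p_2}$ are the maximizers of $p\cdot y$ on $B$, divided by $h(p)$. Wherever the convex function $h$ is differentiable, the unique maximizer is $\nabla h(p)$, so the chosen point is $\nabla\log h(p)$. The choices therefore determine the gradient of the locally Lipschitz function $\log h$ almost everywhere. This determines $h$, and hence $B$, up to scale. Since $x=x_se_s+w$, it determines $\rho(x)/\rho(e_s)$. \qed

\section{Proof of Theorem~\ref{thm:mer}}\label{app:mer}

Suppose that all weights are $1$. Then $\rho(\lambda x+(1-\lambda)t\one)=\lambda\rho(x)+(1-\lambda)t$. In a menu with state-independent outcome distributions, a constant act has a regret vector of the form $t\one$. So Axiom~\ref{ax:bet} holds. The other axioms hold by Theorem~\ref{thm:main}.

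For the converse, we use the notation of Appendix~\ref{app:main}. If $T=\{s\}$, the point mass on $s$ gives the representation, so let $|T|\ge2$. We first show that for all regret menus $K$ and all $t>0$,
\begin{equation}\label{eq:bet}
t\one\in c(\gen{K,t\one})\quad\text{or}\quad c(K)\subseteq c(\gen{K,t\one}).
\end{equation}
Rescale so that $\gen{K,t\one}\subseteq[0,1]^S$, and let $L=\gen{K,t\one,\one}$. Each coordinate takes every value in $[0,1]$ on $L$, so $\{f_x:x\in L\}$ has state-independent outcome distributions. By Lemma~\ref{lem:R}(a), $c(L)$ contains a mixture of $t\one$ and a point of $K$. By Axiom~\ref{ax:bet}, it contains $t\one$ or a point of $K$. Now (I) gives (\ref{eq:bet}).

Next we exclude spirals. Let $\psi(x)=\inf\{t>0:x\rp t\one\}$. This function is positively homogeneous, and is finite at every point that is chosen from some menu. Suppose that $x\rp y\rp t'\one$ and $t>t'$. By (\ref{eq:bet}), either $t\one\rp y$ or $x\rp t\one$, and Lemma~\ref{lem:R}(d) rules out the former. So $x\rp y$ implies $\psi(x)\le\psi(y)$. The first term $x^0$ of a spiral must therefore have $\psi(x^0)=0$, which means that $x^0\rp w$ for every strictly positive $w$.

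Take $s\in T$ with $x^0_s>0$, and put $d=\one-e_s$. The regret menus in the cone $\{ae_s+bd:a,b\ge0\}$ can be identified with the regret menus for two states. The restriction of $c$ to them has the six properties of Lemma~\ref{lem:c}, and the cone meets $Z$ only at $0$. The proofs of Lemmas~\ref{lem:R}, \ref{lem:key}, and~\ref{lem:two} use nothing more. So the restriction minimizes a regret functional that vanishes only at $0$. For large $b$, a point $w$ chosen from $\gen{\one,be_s,bd}$ is therefore neither $be_s$ nor $bd$, and so is strictly positive. For small $\eta>0$, we have $\eta w\rp\eta be_s\le x^0$. Thus $\eta w\rp x^0\rp\frac12\eta w$, contrary to Lemma~\ref{lem:R}(d).

So there are no spirals, and Lemmas~\ref{lem:key} and~\ref{lem:dual} provide $\rho$ and its regular set $D$. Let $p\in D$ have support $T$, and let $K=\gen{e_s/p_s:s\in T}$. Then $\rho\ge1$ on $K$, and $\rho(\one)=1$. By (\ref{eq:bet}), $\rho\ge1$ on $\gen{K,\one}$. The minimax theorem, applied to $q\cdot y$ on $D\times\gen{K,\one}$, gives a $q\in D$ with $q\cdot y\ge1$ for all $y\in\gen{K,\one}$. So $q$ is a probability and $q\ge p$.

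Since $\rho(e_s)>0$ exactly when $s\in T$, the vectors with support $T$ are dense in the convex set $D$. Hence $\rho(x)$ is the maximum of $q\cdot x$ over the probabilities $q\in D$. These probabilities, each with weight $1$, represent $C$. \qed

\end{document}
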